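\documentclass{article}

\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title{A Short Proof of the Consistency Theorem\\ for Dimer Models on Surfaces with Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thmIntro}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}
\maketitle

\begin{abstract}
A dimer model on a surface gives rise to both an algebra and a diagram of strands. Berggren and Serhiyenko proved that, on every oriented surface other than the sphere, cancellativity of the algebra, path-consistency, and the absence of bad configurations of strands are equivalent. We give a short and self-contained proof of their theorem in full generality. For one direction we replace paths by nonnegative flows, after which a single minimization excludes all bad configurations at once. For the other we use a telescoping identity and Euler's formula. The known cases of the disk and the torus are not assumed.
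\end{abstract}

\section{Introduction}

A dimer model is a quiver which cuts an oriented surface into disks bounded by oriented cycles. Its \textit{dimer algebra} is well behaved only under a \textit{consistency condition}, and such conditions come in two kinds. The algebraic ones, such as cancellativity, are used to prove Calabi-Yau properties~\cite{MR,Davison,Broomhead}. The combinatorial ones forbid certain configurations of \textit{strands}, or zigzag paths, and can be checked by inspection. Ishii and Ueda~\cite{IU} related the two kinds on the torus, and Bocklandt~\cite{Bocklandt} did so on closed surfaces of positive genus.

On the disk, the strand diagrams without bad configurations are those of Postnikov~\cite{Postnikov}. Their dimer algebras satisfy an algebraic condition called \textit{thinness}. Baur, King and Marsh~\cite{BKM} proved this for $(k,n)$-diagrams, and Pressland~\cite[Proposition 2.11]{Pressland} extended it to all connected Postnikov diagrams. Berggren and Serhiyenko~\cite{BS} generalized thinness to arbitrary surfaces under the name \textit{path-consistency}. The purpose of this note is to give a simpler proof of their main theorem.

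\begin{thmIntro}[Theorem~\ref{thm:main}]\label{thm:intro}
For a dimer model $Q$ whose surface is not a sphere, the following conditions are equivalent.
\begin{enumerate}
\item $Q$ is path-consistent.
\item $Q$ is strand-consistent.
\item $A_Q$ is cancellative.
\end{enumerate}
\end{thmIntro}

The surface may have boundary and need not be compact. Loops and digons are allowed, and no perfect matching is assumed to exist. The equivalence of (1) and (3) is the easy part, and our treatment of it is essentially that of Davison~\cite[\S2]{Davison}.

The known approach to (1)$\implies$(2) is to draw return paths around a bad configuration. This gives two paths which cannot be pushed towards each other by the relations, and one must show that they are inequivalent even up to face-paths. Bocklandt~\cite{Bocklandt} treats this step as immediate. However, a path may first be pushed away from the enclosed region and acquire cycles on the way. Ishii and Ueda~\cite{IU} remove cycles with the help of a perfect matching, which need not exist on a general surface. Berggren and Serhiyenko settle the point in~\cite[\S3]{BS} by developing a theory of cycle-removing morphs and of good and bad chains, and then examine the three bad configurations separately. We instead forget the order of the arrows in a path and keep only the resulting \textit{flow}. Cycles then need no special treatment, and the step is proved by choosing a flow of least degree (Proposition~\ref{prop:barrier}). One computation with chains then excludes all three configurations (Theorem~\ref{thm:PS}), without reference to the inside or outside of any curve. Winding numbers, which we record as 2-chains, were used for dimer models in~\cite{Davison,Broomhead,BS}, and ordering planar flows by them is classical~\cite{KNK}. A version of Proposition~\ref{prop:barrier} for paths appears in~\cite[\S8]{BS}, where it is deduced from Theorem~\ref{thm:intro}.

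The implication (2)$\implies$(1) is obtained in~\cite{BS} by quoting the case of the disk, while~\cite{Bocklandt,IU} trace zigzag paths through smaller and smaller regions. We also reduce to a disk, but then prove that case by a count and an induction over vertices. The tools are the \textit{downstream wedges} of Muller and Speyer and the perfect matchings they define. Parts (1) and (2) of Lemma~\ref{lem:matching} are due to them~\cite[\S5]{MS}, and we reprove both from one telescoping identity. \c{C}anak\c{c}\i, King and Pressland~\cite[\S7]{CKP} use thinness to show that these matchings describe the projective modules. We argue in the opposite direction and derive thinness from the matchings. Similarly, the graph $\Gamma$ in Proposition~\ref{prop:disk} has a counterpart in~\cite[\S4]{Davison}, where its connectedness is deduced from cancellativity.

Apart from elementary facts on covering spaces, cellular homology and directed graphs, the only result we quote is that a null-homotopic simple closed curve on an orientable surface, compact or not, bounds a closed disk~\cite{Levine}.

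Section~\ref{sec:setup} contains the definitions, the passage to the universal cover, and the equivalence of (1) and (3). Section~\ref{sec:flows} treats flows. Section~\ref{sec:strands} proves the two implications involving strands.

\section{Consistency and Comparable Paths}\label{sec:setup}

We recall the setting of~\cite{BS}, keeping its notation, and restate the two algebraic conditions in a common form.

\subsection{Dimer Models}

\begin{defn}
A \textit{dimer model} $Q=(Q_0,Q_1,Q_2)$ is a locally finite cell decomposition of a connected oriented surface $S(Q)$, possibly with boundary, into \textit{vertices}, directed edges called \textit{arrows}, and \textit{faces}, such that each face is bounded by an oriented cycle of length at least two.
\end{defn}

An arrow $\alpha$ has at most one face $F_\alpha^{cc}$ on its left, which is counter-clockwise, and at most one face $F_\alpha^{cl}$ on its right, which is clockwise. It is \textit{internal} if it has both, and a \textit{boundary arrow} if it has just one. Thus the arrows around a face are distinct, and two faces of the same orientation have no arrow in common. The corners of faces at a vertex are arranged in a line or in a circle, and each lies between an incoming and an outgoing arrow.

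A path $p$ runs from $t(p)$ to $h(p)$, and paths are composed from right to left. Deleting $\alpha$ from $F_\alpha^{cc}$ or $F_\alpha^{cl}$ leaves a nonconstant \textit{return path} $R_\alpha^{cc}$ or $R_\alpha^{cl}$ from $h(\alpha)$ to $t(\alpha)$. We write $R_\alpha$ for either of them.

\begin{defn}
The \textit{dimer algebra} is $A_Q=\mathbb CQ/\langle R_\alpha^{cc}-R_\alpha^{cl}:\alpha\text{ internal}\rangle$. The image of a path $p$ in $A_Q$ is written $[p]$, and paths with the same image are \textit{equivalent}.
\end{defn}

Two paths are equivalent exactly when they are joined by a sequence of \textit{morphs}, each of which replaces a subpath $R_\alpha^{cc}$ by $R_\alpha^{cl}$ or conversely. In particular, equivalent paths are homotopic, and a constant path is equivalent only to itself.

A \textit{face-path} goes once around a face. Face-paths based at adjacent corners of a vertex differ by a morph, so all face-paths at a vertex are equivalent. We write $f$ for any of them, with the vertex understood. Since $[f\alpha]=[\alpha R_\alpha\alpha]=[\alpha f]$, we may move $f$ freely along a path.

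Inside each face, join the midpoint of every arrow to the midpoint of the next arrow. These directed segments link up into \textit{strands}: a strand which reaches an internal arrow through one face leaves it through the other. Thus there is a crossing at each internal arrow, while at each boundary arrow one strand begins and one ends.

\begin{defn}\label{defn:consistency}
A path $p$ is \textit{minimal} if $[p]\neq[qf]$ for all paths $q$.
\begin{enumerate}
\item $Q$ is \textit{path-consistent} if every homotopy class of paths in $S(Q)$ between two vertices contains a minimal path $r$, unique up to equivalence, and each path $p$ of $Q$ in the class satisfies $[p]=[rf^m]$ for a unique $m\geq0$.
\item $Q$ is \textit{strand-consistent} if it has none of the following \textit{bad configurations}: a strand which crosses itself along a null-homotopic loop; a null-homotopic closed strand in the interior; a \textit{bad lens}, that is, two different homotopic segments of strands (possibly of the same strand) which both run from one crossing to another.
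\item $A_Q$ is \textit{cancellative} if, for paths $p,q$ with the same endpoints and paths $a,b$ composable with them, each of $[pa]=[qa]$ and $[bp]=[bq]$ implies $[p]=[q]$.
\end{enumerate}
\end{defn}

One might also regard a null-homotopic strand which begins and ends at the same boundary arrow as a bad configuration. Our proof is valid under either convention.

\subsection{Universal Covers}

The cells of $Q$ lift to a dimer model $\widetilde Q$ on the universal cover of $S(Q)$. The paths in a homotopy class correspond to the paths between two fixed vertices of $\widetilde Q$, and this correspondence respects composition, morphs and face-paths. The homotopy conditions on bad configurations say exactly that they lift to $\widetilde Q$. Conversely, bad configurations of $\widetilde Q$ project to bad configurations of $Q$; for closed strands, recall that $\pi_1(S(Q))$ is torsion-free. Hence each condition of Definition~\ref{defn:consistency} holds for $Q$ if and only if it holds for $\widetilde Q$. The only oriented surface covered by the sphere is the sphere, so we may make the following assumption.

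\begin{quote}
\textit{From now until Theorem~\ref{thm:main}, the surface $S(Q)$ is simply connected and is not a sphere.}
\end{quote}

Let $C_2\xrightarrow{\partial}C_1\xrightarrow{\partial}C_0$ be the complex of finite integral cellular chains. Write $|p|$ and $|F|$ for the sum of the arrows of a path $p$ and of a face $F$. Then $\partial\alpha=h(\alpha)-t(\alpha)$, while $\partial F=|F|$ for counter-clockwise $F$ and $\partial F=-|F|$ for clockwise $F$. By our assumption $H_1=H_2=0$, so
\begin{equation}\label{eq:exact}
\partial\colon C_2\longrightarrow\ker(\partial\colon C_1\to C_0)\quad\text{is bijective.}
\end{equation}
The chains $|F|$ therefore form a basis of this kernel. The kernel is a direct summand of $C_1$, since the quotient embeds in the free abelian group $C_0$. We may thus fix a homomorphism $\deg\colon C_1\to\mathbb Z$ with $\deg|F|=1$ for all faces $F$. Put $\deg p=\deg|p|$. Degrees may be negative, but they are preserved by morphs.

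\begin{defn}
Paths $p$ and $q$ are \textit{comparable} if $[p]=[rf^a]$ and $[q]=[rf^b]$ for some path $r$ and some $a,b\geq0$. Equivalently, one of them is equivalent to the other times a power of $f$.
\end{defn}

A cycle which is comparable with a constant path is equivalent to a power of $f$, because $r$ must then be constant.

\begin{prop}\label{prop:PC}
Path-consistency of $Q$ and cancellativity of $A_Q$ are each equivalent to the condition that any two paths with the same endpoints are comparable.
\end{prop}
\begin{proof}
Path-consistency implies the condition by definition. Suppose that $A_Q$ is cancellative. Identify paths $p$ and $q$ whenever $[pf^a]=[qf^b]$ for some $a,b\geq 0$. In the resulting quotient of the path category every face-path is an identity, and $R_\alpha$ is inverse to $\alpha$. The quotient functor therefore factors through the fundamental groupoid of $S(Q)$, so any two paths with the same endpoints are identified. Cancelling $f^{\min(a,b)}$ shows that they are comparable.

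Now assume the condition. Paths with the same endpoints and the same degree are then equivalent, which gives cancellativity. Fix vertices $v$ and $w$. There are paths between them in both directions, since each arrow has a return path. Every cycle is equivalent to a power of $f$ and so has nonnegative degree. Hence the degrees of paths from $v$ to $w$ are bounded below, and we may choose such a path $r$ of least degree. It is minimal, and every path $p$ from $v$ to $w$ satisfies $[p]=[rf^m]$, necessarily with $m=\deg p-\deg r$. If $p$ is minimal, then $m=0$. Thus $Q$ is path-consistent.
\end{proof}

\section{Flows and Moves}\label{sec:flows}

Throughout this section $Q$ is path-consistent. We show that a flow which cannot be pushed to the left lies to the left of every minimal path. A chain is \textit{nonnegative}, written $c\geq0$, if all its coefficients are.

\begin{defn}
A \textit{flow} from $v$ to $w$ is a nonnegative chain $c\in C_1$ with $\partial c=w-v$, where $v=w$ is allowed. It \textit{contains} an arrow $\alpha$ if its coefficient $c(\alpha)$ is positive, and \textit{omits} $\alpha$ otherwise. A flow is \textit{leftmost} if it omits at least two arrows of each counter-clockwise face, and \textit{rightmost} if it omits at least two arrows of each clockwise face.

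If $c$ contains all arrows of one return path of an internal arrow, then subtracting that return path and adding the other gives a flow of the same degree. We call this a \textit{move}.
\end{defn}

Fix vertices $v$ and $w$ and a minimal path $r$ from $v$ to $w$.

\begin{lemma}\label{lem:moves}
Every flow from $v$ to $w$ can be taken by moves to a flow $|r|+|F_1|+\dots+|F_k|$, where $k\geq0$ and the $F_i$ are faces.
\end{lemma}
\begin{proof}
A flow is the sum of a path from $v$ to $w$ and finitely many cycles. Morphs take the path to $r$ times a power of $f$, and take each cycle to a power of $f$. A morph of any summand is a move of the sum.
\end{proof}

\begin{prop}\label{prop:barrier}
If $p$ is a leftmost flow from $v$ to $w$, then $|r|=p+\partial W$ for some nonnegative $W\in C_2$.
\end{prop}
\begin{proof}
Let $X$ be the set of flows of the form $p+\partial W$ with $W\geq0$. It contains $p$, and degrees of flows from $v$ to $w$ are bounded below by Lemma~\ref{lem:moves}. Let $X_0$ be the set of elements of $X$ of least degree, and take $c=p+\partial W\in X_0$. Giving absent faces the coefficient zero, we have
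\begin{equation}\label{eq:coeff}
c(\alpha)=p(\alpha)+W(F_\alpha^{cc})-W(F_\alpha^{cl}).
\end{equation}
If $W$ vanishes on a counter-clockwise face, then $c\leq p$ on the arrows of that face. Since $p$ is leftmost, it follows that
\begin{equation}\label{eq:star}
W(F)\geq1\quad\text{whenever $F$ is counter-clockwise and $c$ omits at most one arrow of $F$.}
\end{equation}

First, $c$ does not contain all arrows of any face $F$. Otherwise $c-|F|$ would be a flow of smaller degree. It equals $p+\partial(W+F)$ if $F$ is clockwise and $p+\partial(W-F)$ if $F$ is counter-clockwise, so by~\eqref{eq:star} it would lie in $X$.

Second, any move of $c$ stays in $X_0$. Replacing $R_\alpha^{cl}$ by $R_\alpha^{cc}$ adds $F_\alpha^{cc}+F_\alpha^{cl}$ to $W$, which keeps $W$ nonnegative. Replacing $R_\alpha^{cc}$ by $R_\alpha^{cl}$ subtracts this chain from $W$. In that case $W(F_\alpha^{cc})\geq1$ by~\eqref{eq:star}, and $c(\alpha)=0$ by the previous paragraph. Then~\eqref{eq:coeff} gives $W(F_\alpha^{cl})\geq W(F_\alpha^{cc})\geq1$, so $W$ again stays nonnegative.

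By Lemma~\ref{lem:moves} and the second observation, $X_0$ contains a flow $|r|+|F_1|+\dots+|F_k|$. By the first observation, $k=0$.
\end{proof}

\begin{thm}\label{thm:order}
If $p$ is a leftmost flow and $q$ is a rightmost flow, both from $v$ to $w$, then $q-p$ is the boundary of a nonnegative 2-chain.
\end{thm}
\begin{proof}
Proposition~\ref{prop:barrier} gives $|r|=p+\partial W$ with $W\geq0$. Applied with the orientation of the surface reversed, it gives $|r|=q-\partial W'$ with $W'\geq0$. Hence $q-p=\partial(W+W')$.
\end{proof}

\section{Forks and Strand-Consistency}\label{sec:strands}

We first express all three bad configurations in terms of the two half-strands leaving an arrow, as in Bocklandt's condition Z~\cite{Bocklandt}. We then prove the two remaining implications.

\subsection{Rays and Forks}

\begin{defn}
Let $\alpha$ be an arrow of a face $F$. The \textit{ray} from $\alpha$ through $F$ is the sequence of arrows, beginning with $\alpha$, met by the strand which leaves $\alpha$ through $F$. It is a path in $Q$, which is either infinite or ends at a boundary arrow.

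Write $\gamma_0,\gamma_1,\gamma_2,\dots$ for the ray from $\alpha=\gamma_0$ through $F_\alpha^{cc}$, and $\gamma_0,\gamma_{-1},\gamma_{-2},\dots$ for the ray through $F_\alpha^{cl}$. Only one of these exists if $\alpha$ is a boundary arrow. The \textit{fork} of $\alpha$ is the sequence $(\gamma_i)$, indexed by an interval of integers. We write $F_i$ for the face traversed between $\gamma_i$ and $\gamma_{i+1}$.
\end{defn}

The face $F_i$ is counter-clockwise for even $i$ and clockwise for odd $i$. Also $\gamma_i\neq\gamma_{i+1}$, since these are consecutive arrows of a face.

\begin{lemma}\label{lem:forks}
If no fork repeats an arrow, then $Q$ is strand-consistent. Conversely, if $Q$ is strand-consistent, then no fork repeats an arrow, except possibly that a boundary arrow is also the last arrow of its own ray.
\end{lemma}
\begin{proof}
A strand which returns to an arrow gives a repetition within a ray, and a bad lens gives a repetition between the two rays from its first crossing.

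Conversely, suppose that $Q$ is strand-consistent. If a ray meets an internal arrow twice, then its strand crosses itself or is closed. A boundary arrow can only be first or last in a ray. So rays have no repetitions apart from the stated exception. Finally, if $\gamma_i=\gamma_{-j}$ with $i,j>0$, then taking $i+j$ least gives a bad lens.
\end{proof}

\subsection{Path-Consistency Implies Strand-Consistency}

If a fork returns to a face, it runs through a closed ring of faces. We apply Theorem~\ref{thm:order} to both sides of this ring.

\begin{thm}\label{thm:PS}
If $Q$ is path-consistent, then no fork repeats a face or an arrow. In particular, $Q$ is strand-consistent.
\end{thm}
\begin{proof}
It suffices to show that the faces $F_i$ of a fork are distinct. Indeed, if they are and $\gamma_i=\gamma_j$ with $i<j$, then $F_i$ contains $\gamma_j$ and so equals $F_{j-1}$ or $F_j$. This forces $j=i+1$, which is impossible.

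Suppose that $F_{m-1}=F_n$ with $m\leq n$ and $n-m$ least. The faces $F_m,\dots,F_n$ are distinct and even in number. Mark the arrows $\gamma_i,\gamma_{i+1}$ in $F_i$ for $m\leq i<n$, and mark $\gamma_n,\gamma_m$ in $F_n$. Each index from $m$ to $n$ is thus used in one face of each orientation, and each face uses one even and one odd index. The two marked arrows of a face are distinct. This needs checking only for $F_n$, where $\gamma_n=\gamma_m$ would give $F_{n-1}=F_m$, hence $n=m+1$ and $\gamma_{m+1}=\gamma_m$.

Put $(x_i,y_i)=(h(\gamma_i),t(\gamma_i))$ for even $i$ and $(x_i,y_i)=(t(\gamma_i),h(\gamma_i))$ for odd $i$. Deleting the marked arrows $\gamma_j,\gamma_k$ from one of our faces, with $j$ even and $k$ odd, leaves a path from $x_j$ to $x_k$ and a path from $y_k$ to $y_j$. Either may be constant. Let $p,q\in C_1$ be the sums of the paths of the first kind over the counter-clockwise and the clockwise faces, respectively, among $F_m,\dots,F_n$. Define $p',q'$ in the same way from the paths of the second kind. Then
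\begin{gather}
\partial(F_m+\dots+F_n)=(p-q)+(p'-q'),\label{eq:ring}\\
\partial p=\partial q=-\sum_{i=m}^n(-1)^ix_i,\qquad \partial p'=\partial q'=\sum_{i=m}^n(-1)^iy_i.\label{eq:ends}
\end{gather}
Since rays are paths, we have
\begin{align*}
&x_0=x_1,\quad x_2=x_3,\ \dots, &&x_{-2}=x_{-3},\quad x_{-4}=x_{-5},\ \dots,\\
&y_1=y_2,\quad y_3=y_4,\ \dots, &&y_{-1}=y_{-2},\quad y_{-3}=y_{-4},\ \dots.
\end{align*}
After cancelling these pairs, only terms indexed by $m,n,-1$ can remain in the first sum of~\eqref{eq:ends}, and only terms indexed by $m,n,0$ in the second. In each sum the signs add up to zero, so either no terms remain or two terms of opposite signs do. Thus $p$ and $q$ are flows with the same endpoints, and so are $p'$ and $q'$.

Distinct counter-clockwise faces share no arrow. Hence $p$ and $p'$ omit both marked arrows of each counter-clockwise face among $F_m,\dots,F_n$, and omit all arrows of every other counter-clockwise face. So they are leftmost, and likewise $q$ and $q'$ are rightmost. By Theorem~\ref{thm:order}, $q-p=\partial W$ and $q'-p'=\partial W'$ with $W,W'\geq0$. Now~\eqref{eq:ring} says that the nonzero chain $F_m+\dots+F_n+W+W'$ has boundary zero. This contradicts~\eqref{eq:exact}.
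\end{proof}

\subsection{Strand-Consistency Implies Path-Consistency}

We begin with a strand-consistent dimer model $D$ on a closed disk. It is finite, so its forks are finite by Lemma~\ref{lem:forks}. For an arrow $\alpha$ with fork $(\gamma_i)$, and for a function $g\colon D_0\to\mathbb Z$, define the 1-chains
\[\omega_\alpha=\sum_i(-1)^i\gamma_i,\qquad dg=\sum_{\gamma\in D_1}\big(g(h(\gamma))-g(t(\gamma))\big)\gamma.\]
Note that $dg=0$ only for constant $g$. The function in the next lemma is the indicator of the downstream wedge of $\alpha$ in the sense of~\cite{MS}.

\begin{lemma}\label{lem:wedge}
For each arrow $\alpha$ there is a function $g_\alpha\colon D_0\to\{0,1\}$ with $dg_\alpha=\omega_\alpha$ and $g_\alpha(h(\alpha))=1$. If $\alpha$ is internal, then $g_\alpha(t(\alpha))=0$.
\end{lemma}
\begin{proof}
In the exceptional case of Lemma~\ref{lem:forks}, the ray from $\alpha$ begins and ends in the same face. Its last index is therefore odd, and the two copies of $\alpha$ cancel in $\omega_\alpha$. So in all cases the support of $\omega_\alpha$ is the set $B$ of arrows occurring exactly once in the fork.

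Each passage of the fork through a face uses two of its arrows, and each occurrence of one of its arrows belongs to exactly one such passage. Hence every face has an even number of arrows in $B$. As the disk is simply connected, there is a function $g_\alpha\colon D_0\to\{0,1\}$ which changes value exactly along the arrows of $B$. Choose it so that $g_\alpha(h(\alpha))=1$. Its values then alternate along each ray from $h(\alpha)$ onwards, so it increases by $(-1)^i$ along each $\gamma_i\in B$. This gives $dg_\alpha=\omega_\alpha$. If $\alpha$ is internal, then $\alpha\in B$, which gives the last claim.
\end{proof}

\begin{lemma}\label{lem:matching}
For a vertex $v$ of $D$, the set $\mathcal M_v=\{\alpha\in D_1:g_\alpha(v)=1\}$ has the following properties.
\begin{enumerate}
\item\label{m:vertex} At each vertex $x\neq v$, the number of incoming arrows not in $\mathcal M_v$ is one more than the number of internal outgoing arrows in $\mathcal M_v$.
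\item\label{m:face} Each face has exactly one arrow in $\mathcal M_v$.
\item\label{m:cycle} Each nonconstant cycle has an arrow in $\mathcal M_v$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\alpha=\alpha_0,\alpha_1,\dots$ is the ray from $\alpha$ through $F$, put $\rho(\alpha,F)=\sum_{i\geq1}(-1)^i\alpha_i$. Thus $\omega_\alpha=\alpha+\sum_{F\ni\alpha}\rho(\alpha,F)$. Suppose that $\beta$ follows $\alpha$ in $F$. After its first arrow, the ray from $\alpha$ through $F$ is the ray from $\beta$ through its other face, or $\beta$ alone if there is no other face. Therefore
\begin{equation}\label{eq:corner}
\omega_\beta=\rho(\beta,F)-\rho(\alpha,F).
\end{equation}

Let $n_\beta\in\{1,2\}$ be the number of faces containing $\beta$. Summing~\eqref{eq:corner} over the corners at a vertex $x$ gives
\[\sum_{t(\beta)=x}n_\beta\,\omega_\beta=\sum_{t(\beta)=x}(\omega_\beta-\beta)-\sum_{h(\alpha)=x}(\omega_\alpha-\alpha).\]
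If $1_x$ denotes the indicator function of $x$, this rearranges to
\[\sum_{h(\alpha)=x}\omega_\alpha+\sum_{t(\beta)=x}(n_\beta-1)\,\omega_\beta=d1_x.\]
It follows that
\begin{equation}\label{eq:vertex}
\sum_{h(\alpha)=x}\big(1-g_\alpha(v)\big)-\sum_{t(\beta)=x}(n_\beta-1)\,g_\beta(v)+1_x(v)=1.
\end{equation}
Indeed, by Lemma~\ref{lem:wedge} the left side is a function of $v$ which is killed by $d$ and equals $1$ at $v=x$. This proves~\eqref{m:vertex}.

Summing~\eqref{eq:corner} over the corners of a face $F$ gives $\sum_{\beta\in F}\omega_\beta=0$. Hence $k_F=\sum_{\beta\in F}g_\beta(v)$ does not depend on $v$, and taking $v$ on $F$ shows that $k_F\geq1$. On the other hand, summing~\eqref{eq:vertex} over $x$ and using Euler's formula gives
\[\sum_{F\in D_2}k_F=\sum_{\beta\in D_1}n_\beta\,g_\beta(v)=\#D_1-\#D_0+1=\#D_2.\]
So every $k_F$ equals $1$, which is~\eqref{m:face}.

Finally, let $l$ be a nonconstant cycle. By~\eqref{eq:exact}, $|l|$ is an integer combination of the chains $|F|$, so the number of arrows of $l$ in $\mathcal M_v$, counted with multiplicity, does not depend on $v$. It is positive when $v$ lies on $l$, because $\mathcal M_v$ contains all arrows into $v$. This proves~\eqref{m:cycle}.
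\end{proof}

\begin{prop}\label{prop:disk}
Any two paths of $D$ with the same endpoints are comparable.
\end{prop}
\begin{proof}
Fix a vertex $v$, and call an arrow or a path \textit{free} if it avoids $\mathcal M_v$. The return paths of an arrow of $\mathcal M_v$ are free by Lemma~\ref{lem:matching}~\eqref{m:face}. By Lemma~\ref{lem:matching}~\eqref{m:cycle}, we may order the vertices so that free arrows go from earlier to later vertices. We show by induction in this order that, for each vertex $x$, free paths from $v$ to $x$ exist and are all equivalent.

If $x=v$, the only such path is constant. Otherwise, form a graph $\Gamma$ whose nodes are the free arrows into $x$. For each internal arrow $\beta\in\mathcal M_v$ out of $x$, draw an edge between its two neighbors at $x$, which are the last arrows of $R_\beta^{cc}$ and $R_\beta^{cl}$. Then $\Gamma$ is a subgraph of a line or a circle. It has one more node than it has edges by Lemma~\ref{lem:matching}~\eqref{m:vertex}, so it is nonempty and connected.

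For each node $\alpha$, the free paths from $v$ ending with $\alpha$ exist and lie in a single equivalence class, by induction applied to $t(\alpha)$. For each edge $\beta$, the vertex $h(\beta)$ is earlier than $x$, so there is a free path $s$ from $v$ to $h(\beta)$. The relation $[R_\beta^{cc}s]=[R_\beta^{cl}s]$ shows that the two ends of the edge give the same class. Since $\Gamma$ is connected, this completes the induction.

For each $x$, choose a free path $r_x$ from $v$ to $x$, and let $\alpha$ be an arrow from $x$ to $y$. If $\alpha$ is free, then $[\alpha r_x]=[r_y]$. If not, then $R_\alpha r_y$ is free, so $[\alpha r_x]=[\alpha R_\alpha r_y]=[r_yf]$. By induction on length, every path from $v$ to $y$ is equivalent to $r_y$ times a power of $f$.
\end{proof}

We now return to the possibly infinite model $Q$.

\begin{thm}\label{thm:SP}
If $Q$ is strand-consistent, then it is path-consistent.
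\end{thm}
\begin{proof}
By Proposition~\ref{prop:PC}, it suffices to show that distinct paths $p$ and $q$ with the same endpoints are comparable. We use induction on the length of the closed walk $q^{-1}p$.

Suppose that this walk repeats a vertex. Up to exchanging $p$ and $q$, there are two possibilities. The first is that $p=p_2p_1$ and $q=q_2q_1$ with $h(p_1)=h(q_1)$ and all four factors nonconstant. Then $p_i$ is comparable with $q_i$ by induction, so $p$ is comparable with $q$. The second is that $p=p_2lp_1$, where $l$ is a nonconstant cycle shorter than the whole walk. By induction, $l$ is comparable with a constant path and $p_2p_1$ is comparable with $q$. Then $[p]=[p_2p_1f^m]$ for some $m\geq0$, and again $p$ is comparable with $q$.

Otherwise $q^{-1}p$ is a simple closed curve, so it bounds a closed disk in $S(Q)$ by~\cite{Levine}. (If $S(Q)$ has boundary, first attach an open collar. Its components miss the curve and do not have compact closure, so they lie outside the disk.) The cells in this disk form a dimer model $D$. The strands of $D$ are segments of strands of $Q$, so $D$ is strand-consistent. By Proposition~\ref{prop:disk}, the paths $p$ and $q$ are comparable in $D$. Morphs and face-paths of $D$ are morphs and face-paths of $Q$, so $p$ and $q$ are comparable in $Q$.
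\end{proof}

\begin{thm}\label{thm:main}
For any dimer model $Q$ whose surface is not a sphere, path-consistency of $Q$, strand-consistency of $Q$, and cancellativity of $A_Q$ are equivalent.
\end{thm}
\begin{proof}
As explained in Section~\ref{sec:setup}, we may replace $Q$ by $\widetilde Q$. Path-consistency is then equivalent to cancellativity by Proposition~\ref{prop:PC}, and to strand-consistency by Theorems~\ref{thm:PS} and~\ref{thm:SP}.
\end{proof}

\end{document}
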